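# The sample complexity of energy-constrained bosonic tomography

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine how many copies are needed to learn an $m$-mode bosonic state with at most $E$ photons per mode on average, to trace distance $\varepsilon$. For fixed $m$ and arbitrary measurements the answer is $\Theta(E^{2m}\varepsilon^{-2m-2})$, and we give a version that is uniform in $m$. We also find the exact order for single-copy measurements, and the order for homodyne detection up to a factor $\log^2(1/\varepsilon)$. For one mode the three rates are $E^2\varepsilon^{-4}$, $E^3\varepsilon^{-4}\log(1/\varepsilon)$ and $E^3\varepsilon^{-5}$.

## 1. Introduction

Let $\hat n$ be the total photon number operator on $L^2(\mathbb R^m)$. Put $\nu=mE$, and let $\mathcal S$ be the set of states with $\operatorname{tr}\rho\hat n\le\nu$. A protocol *succeeds* if, for every $\rho\in\mathcal S$, it outputs a state $\hat\rho$ with $\frac12\|\hat\rho-\rho\|_1\le\varepsilon$ with probability at least $2/3$. We consider the least number of copies needed in four models.

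- $N_{\rm all}$: any joint measurement of the copies.
- $N_{\rm single}$: the copies are measured one after another, with arbitrary adaptively chosen POVMs.
- $N_{\rm Gauss}$: the modes of each copy are measured one after another, with adaptively chosen single-mode Gaussian measurements. These are homodyne measurements and general-dyne measurements, whose POVM consists of all displacements of a pure Gaussian state.
- $N_{\rm hom}$: every mode is measured by ideal homodyne detection at an independent uniform phase.

Clearly $N_{\rm all}\le N_{\rm single}\le N_{\rm Gauss}\le N_{\rm hom}$.

### Previous results

Mele et al. [1] proved a lower bound $E^{2m}\varepsilon^{-2m}$ and an upper bound $E^{2m}\varepsilon^{-3m}$ for $N_{\rm all}$, where only the powers that grow with $m$ are displayed. With the remaining factor $\varepsilon^{-2}$, their upper bound is $E^{2m}\varepsilon^{-3m-2}$. The optimal sample complexity is the first open problem listed in Mele's 2026 survey [2]. Sharp results have been obtained for the subclass of Gaussian states [3, 4], but to my knowledge the gap for general states has remained.

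For homodyne detection, Becker, Datta, Lami and Rouzé [5] proved polynomial upper bounds under moment constraints. For one mode with at most $d$ photons, Gandhari et al. [6] obtained $O(d^{13/3}\varepsilon^{-2}\log d)$ and left the optimal complexity open. For states in the decay classes of Aubry, Butucea and Meziani [7], the variance bound proved there yields $O(d^{23/6}\varepsilon^{-2})$.

### New results

Define
$$f(t)=\binom{m+t}{m}=\prod_{l=1}^m\Big(1+\frac tl\Big),\qquad \Phi(\varepsilon)=\frac{f(\nu)\,f(\nu/\varepsilon^2)}{\varepsilon^2}.$$
The space with at most $t$ photons has dimension $f(\lfloor t\rfloor)$, and $(1+t/m)^m\le f(t)\le e^m(1+t/m)^m$.

**Theorem 1.** There is an absolute constant $C$ such that, for all $m\ge1$, $\nu\ge1$ and $0<\varepsilon\le1/C$,
$$\Phi(C\varepsilon)\le N_{\rm all}\le\Phi(\varepsilon/C).$$
In particular, $N_{\rm all}\asymp E^{2m}\varepsilon^{-2m-2}$ for fixed $m$ and $E\ge1$.

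Thus the best attainable error is determined up to an absolute factor, uniformly in $m$. In the next three theorems $E\ge1$, the error $\varepsilon$ is below a constant depending on $m$, and implied constants depend only on $m$.

**Theorem 2.**
$$N_{\rm single}\asymp\begin{cases}E^3\varepsilon^{-4}\log(1/\varepsilon),&m=1,\\ E^{3m}\varepsilon^{-3m-1},&m\ge2.\end{cases}$$

**Theorem 3.**
$$E^{3m}\varepsilon^{-3m-2}\lesssim N_{\rm Gauss}\le N_{\rm hom}\lesssim E^{3m}\varepsilon^{-3m-2}\log^2(1/\varepsilon).$$

**Theorem 4.** For states with at most $d\ge1$ photons in each mode, homodyne tomography has sample complexity $\asymp d^{3m}\varepsilon^{-2}$. No single-copy protocol has a better order.

The lower bound in Theorem 4 is the known finite-dimensional one [8]. The upper bound is new. So homodyne detection is an optimal single-copy measurement under a photon cutoff, but it is polynomially suboptimal under an energy constraint.

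### Method

A related work is Naulet and Barat's Bayesian treatment of homodyne tomography [9]. They put the prior on the wave function, either as a normalized random series in an orthonormal basis or as a random superposition of coherent states. They then control the outcome distributions through the $L^2$ distance between wave functions. Their goal is posterior contraction for very smooth pure states observed with noise.

Our *least favourable* priors resemble these two kinds of prior. Random series give the lower bounds in Theorems 1 and 2, and coherent states give the one in Theorem 3, where we follow [9] in building the prior from wave packets localized in phase space. The obstacle noted in [9], that the norm of a coherent-state superposition is hard to control, disappears when the states lie on a sparse lattice.

The upper bounds truncate the density matrix to a hyperbolic cross of energy shells and estimate each block to its own accuracy.

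We write $\|\cdot\|$, $\|\cdot\|_2$ and $\|\cdot\|_1$ for the operator, Hilbert–Schmidt and trace norms.

## 2. Truncation

Let $P_0=\mathbf 1(\hat n\le\nu)$, and $P_i=\mathbf 1(2^{i-1}\nu<\hat n\le2^i\nu)$ for $i\ge1$. Put
$$d_i=f(2^i\nu)\ge\operatorname{rank}P_i,\qquad w_i=\operatorname{tr}\rho P_i,\qquad u_i=2^iw_i .$$
The energy constraint gives $\sum_iu_i\le3$.

For $\lambda\ge1$, the ratio $f(\lambda t)/f(t)$ is nondecreasing in $t$, since each factor $(l+\lambda t)/(l+t)$ is. Hence $d_id_j\le d_0d_{i+j}$. The factor $l=1$ shows that $d_{i+1}\ge\frac32d_i$. Therefore
$$d_id_j\le(2/3)^{J-i-j}\,d_0d_J\qquad(i+j\le J).\tag{1}$$

We have $\|P_i\rho P_j\|_1\le\|P_i\sqrt\rho\|_2\|\sqrt\rho P_j\|_2=\sqrt{w_iw_j}$. By Cauchy–Schwarz,
$$\sum_{i+j>J}\|P_i\rho P_j\|_1\le\sum_{l>J}2^{-l/2}\sum_{i+j=l}\sqrt{u_iu_j}\le 8\cdot2^{-J/2}.$$
Fix the least $J$ for which the right side is at most $\varepsilon/6$. Then $2^J\asymp\varepsilon^{-2}$, with absolute constants.

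Suppose we estimate each block $P_i\rho P_j$ with $i\le j$ and $i+j\le J$. Let $\Delta_{ij}$ be the error and put $e_{ij}=\mathbb E\|\Delta_{ij}\|_1$. Since $\Delta_{ij}$ has rank at most $d_i$,
$$e_{ij}^2\le d_i\,\mathbb E\|\Delta_{ij}\|_2^2.\tag{2}$$

For each upper bound it suffices to achieve
$$\sum_{i\le j,\ i+j\le J}e_{ij}\le\varepsilon/12.\tag{3}$$
Indeed, the estimated blocks and their adjoints form a finite matrix $\tilde\rho$ with $\mathbb E\|\tilde\rho-\rho\|_1\le\varepsilon/3$. With probability at least $2/3$ the error is at most $\varepsilon$. A state nearest to $\tilde\rho$ is then within $2\varepsilon$ of $\rho$ in trace norm.

## 3. Upper bounds

### 3.1 Arbitrary measurements

The next lemma is a variant of the unbiased estimators of [10, 11]. We include a proof.

**Lemma 5.** From $n$ copies of a state $\sigma$ on $\mathbb C^q$ one can obtain an unbiased estimator $\hat\sigma$ with
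$$\mathbb E|\hat\sigma_{ab}-\sigma_{ab}|^2\le\frac{\sigma_{aa}+\sigma_{bb}}n+\frac q{n^2}\qquad\text{for all }a,b.$$

*Proof.* First consider a pure state $\Psi$. Let $\gamma$ be the standard complex Gaussian measure. Then $|\xi\rangle\langle\xi|^{\otimes n}d\gamma(\xi)/n!$ is a POVM on the symmetric subspace.

Use a basis whose first vector is $\Psi$. The outcome has independent coordinates with uniform phases. The variable $|\xi_1|^2$ is Gamma$(n+1,1)$, and the other $|\xi_j|^2$ are standard exponential. The products $\bar\xi_j\xi_k$ are uncorrelated. So, for any matrix $O$, the statistic $(\langle\xi|O|\xi\rangle-\operatorname{tr}O)/n$ has mean $\langle\Psi|O|\Psi\rangle$ and variance at most
$$\frac{\|O\Psi\|^2+\|O^*\Psi\|^2}{n}+\frac{\|O\|_2^2}{n^2}.\tag{4}$$

For mixed $\sigma$ we use the random purification channel of Tang, Wright and Zhandry [12], in the form given in [13]. Let $\Gamma_U=\sum_a|a\rangle\otimes U|a\rangle$ with $U$ Haar distributed, and let $\mathcal R=\mathbb E|\Gamma_U\rangle\langle\Gamma_U|^{\otimes n}$. The partial trace of $\mathcal R$ over the ancillas is $I$, so $X\mapsto\sqrt{\mathcal R}(X\otimes I)\sqrt{\mathcal R}$ is a channel.

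By Haar invariance, $\mathcal R$ commutes with $V^{\otimes n}\otimes I$ for every unitary $V$. This is a polynomial identity in the entries of $V$, so it holds for every matrix $V$. Hence the channel maps $\sigma^{\otimes n}$ to $\mathbb E|\Psi_U\rangle\langle\Psi_U|^{\otimes n}$, where $\Psi_U=(\sqrt\sigma\otimes I)\Gamma_U$ purifies $\sigma$.

Now apply (4) with $O=|b\rangle\langle a|\otimes I$. For every $U$ the mean is $\sigma_{ab}$, and the variance obeys the claimed bound. ∎

**Upper bound in Theorem 1.** For block $(i,j)$, use $n_{ij}$ fresh copies. Apply the channel that keeps the compression of $\rho$ to $\operatorname{ran}P_i+\operatorname{ran}P_j$ and sends the remaining probability to one extra basis vector. Its output has dimension at most $3d_j$. Since $w_i,w_j\le3\cdot2^{-i}$, Lemma 5 and (2) give
$$e_{ij}^2\le d_i\Big(\frac{w_id_j+w_jd_i}{n_{ij}}+\frac{3d_id_j^2}{n_{ij}^2}\Big)\le6\cdot2^{-i}\frac{d_id_j}{n_{ij}}+3\Big(\frac{d_id_j}{n_{ij}}\Big)^2.$$

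Write $r=J-i-j$ and take $n_{ij}=\lceil A\varepsilon^{-2}2^{-i/2}(5/4)^rd_id_j\rceil$. Then
$$e_{ij}\le\sqrt{6/A}\;\varepsilon\,2^{-i/4}(4/5)^{r/2}+\sqrt3A^{-1}\varepsilon^2\,2^{i/2}(4/5)^r .$$
Sum over $r\ge0$ and $i\le J/2$, using $2^{J/4}=O(\varepsilon^{-1/2})$. This gives (3) for a large absolute constant $A$.

By (1), the number of copies is at most
$$(J+1)^2+A\varepsilon^{-2}d_0d_J\sum_{i,r\ge0}2^{-i/2}(5/6)^r\le\Phi(\varepsilon/C).\qquad∎$$

### 3.2 Single-copy measurements

Fix $l\le J$. The spaces $V_i=\operatorname{ran}P_i+\operatorname{ran}P_{l-i}$, for $0\le i\le l/2$, are mutually orthogonal.

On each of $n_l$ copies, first measure which $V_i$, if any, the system lies in. In branch $i$, apply the POVM $|\xi\rangle\langle\xi|d\gamma(\xi)$ on $V_i$. Record $P_i(|\xi\rangle\langle\xi|-I)P_{l-i}$ for block $(i,l-i)$, and record zero for the other blocks with index sum $l$.

By (4) with $n=1$ and linearity in the state, each record is unbiased. Each of its entries has second moment at most
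$$4(w_i+w_{l-i})\le4\cdot2^{-i}(u_i+u_{l-i}).$$
Average the records. Since $d_i\lesssim(2^iE)^m$, inequality (2) gives
$$e_{i,l-i}^2\lesssim(u_i+u_{l-i})\,E^{3m}2^{ml+(m-1)i}/n_l .$$

Let $\Lambda=J+1$ if $m=1$, and $\Lambda=1$ otherwise. By Cauchy–Schwarz and $\sum u_i\le3$,
$$\Big(\sum_{i\le l/2}e_{i,l-i}\Big)^2\lesssim\Lambda E^{3m}2^{(3m-1)l/2}/n_l .$$
Take $n_l=\lceil n2^{-(J-l)/2}\rceil$. This uses $O(n+J)$ copies. The errors decay geometrically in $J-l$, so their sum is $\lesssim(\Lambda E^{3m}\varepsilon^{-(3m-1)}/n)^{1/2}$. Thus (3) holds with $n\asymp\Lambda E^{3m}\varepsilon^{-3m-1}$. This proves the upper bound in Theorem 2. ∎

### 3.3 Homodyne detection

For one mode, let $\mathsf a$ be the annihilation operator and $X_\theta=(e^{-i\theta}\mathsf a+e^{i\theta}\mathsf a^*)/\sqrt2$. The usual pattern functions (see [6, 7]) are
$$F_{ab}(x,\theta)=\frac12\int_{\mathbb R}|t|e^{itx}\langle a|e^{-itX_\theta}|b\rangle\,dt .$$
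Weyl's inversion formula in polar coordinates reads
$$\rho_{ab}=\frac1{2\pi}\int_0^\pi\!\!\int_{\mathbb R}|t|\operatorname{tr}(\rho e^{itX_\theta})\langle a|e^{-itX_\theta}|b\rangle\,dt\,d\theta .$$
So $F(x,\theta)$ is entrywise unbiased for $\rho$ when $\theta$ is uniform on $[0,\pi)$ and $x$ is the outcome of measuring $X_\theta$. The $m$-mode formula shows in the same way that $\bigotimes_lF(x_l,\theta_l)$ is unbiased.

Let $\Pi_k$ project onto the single-mode Fock levels at most $k$.

**Lemma 6.** For $1\le k\le d$ and all $x,\theta$, we have $\|\Pi_kF(x,\theta)\Pi_d\|_2^2\le Ck^{1/2}d^{3/2}$.

*Proof.* By rotation we may take $\theta=0$. Split the integral at $|t|=T=8\sqrt{2d}$.

The part $|t|\le T$ is multiplication by $y\mapsto g(x-y)$, where $\|g\|_{L^2}^2=\pi T^3/3$ by Plancherel. Every unit vector $\varphi\in\operatorname{ran}\Pi_k$ satisfies
$$|\varphi(y)|^2\le\|\varphi\|\,\|\varphi'\|\le\sqrt{2k+1}.$$
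Maximizing over $\varphi$ gives $\sum_{a\le k}h_a(y)^2\le\sqrt{2k+1}$ for the Hermite functions $h_a$. So this part has squared Hilbert–Schmidt norm at most
$$\int|g(x-y)|^2\sum_{a\le k}h_a(y)^2\,dy\le\frac\pi3T^3\sqrt{2k+1}.$$

For the other part, use $e^{-itX_0}=e^{-t^2/4}e^{-it\mathsf a^*/\sqrt2}e^{-it\mathsf a/\sqrt2}$. The operator $\mathsf a$ preserves $\operatorname{ran}\Pi_d$ and has norm at most $\sqrt d$ there. Hence, for $|t|\ge T$,
$$\|\Pi_de^{-itX_0}\Pi_d\|\le e^{-t^2/4+|t|\sqrt{2d}}\le e^{-t^2/8}.$$
This part therefore has operator norm at most $4$ and rank at most $k+1$. ∎

Average the pattern matrices over $N$ copies. In block $(i,j)$, each mode has at most $2^i\nu$ photons in the row index and at most $2^j\nu$ in the column index. By Lemma 6 and (2),
$$e_{ij}^2\lesssim(2^iE)^m(2^iE)^{m/2}(2^jE)^{3m/2}/N=E^{3m}2^{3m(i+j)/2}/N .$$
Hence $\sum e_{ij}\lesssim(J+1)(E^{3m}\varepsilon^{-3m}/N)^{1/2}$. By (3), this proves the upper bound in Theorem 3.

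Under the cutoff of Theorem 4, Lemma 6 with $k=d$ gives $\mathbb E\|\tilde\rho-\rho\|_1^2\lesssim d^m\cdot d^{2m}/N$. This proves the upper bound there. ∎

## 4. A Bayesian lower bound

Consider a family of states $\rho_G$, with $G$ in a convex subset of $\mathbb R^p$. If the transcript $Y$ of a protocol has density $q_G(y)$, its *Fisher trace* is
$$\mathcal I(G)=\int\frac{|\nabla_Gq_G(y)|^2}{q_G(y)}\,d\mu(y),\qquad 0/0:=0 .$$

Our families are smooth and lie in finite-dimensional spaces of operators. They therefore have dominated transcript laws with densities smooth in $G$.

For a sequential protocol, $q_G$ is a product of conditional densities. At interior $G$, their scores have conditional mean zero. So if every allowed one-copy measurement has Fisher trace at most $\mathcal I_1$, every adaptive protocol on $N$ copies has Fisher trace at most $N\mathcal I_1$.

Put $c_0=4\cdot10^4$.

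**Lemma 7.** Let $\mathcal K\subset\mathbb R^p$ be compact and convex, with standard Gaussian measure at least $2^{-p}$. Suppose that
$$\|\rho_G-\rho_{G'}\|_1\ge c_0\varepsilon\,|G-G'|^2/p\qquad(G,G'\in\mathcal K).\tag{5}$$
If a protocol succeeds on every $\rho_G$, then $\sup_{G\in\operatorname{int}\mathcal K}\mathcal I(G)\ge2p$.

Passing from Fisher information to mutual information by a logarithmic Sobolev inequality is an idea from [14]. For related lower bounds in finite-dimensional tomography, see [15, 16].

*Proof.* Let the prior $\pi$ be the standard Gaussian conditioned on $\mathcal K$. By (5), the parameters for which a given output is correct lie in a ball of radius $\sqrt p/100$.

A ball of radius $r$ has volume at most $(2\pi er^2/p)^{p/2}$. So these parameters have prior mass at most $(2\sqrt e/100)^p\le e^{-3p}$. Fano's inequality gives
$$I(G;Y)\ge\tfrac23\cdot3p-\log2\ge p .$$

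A standard Gaussian conditioned on a convex set satisfies the Bakry–Émery inequality $\operatorname{Ent}_\pi(q)\le\frac12\int|\nabla q|^2/q\,d\pi$ for $q\ge0$. Therefore
$$I(G;Y)=\int\operatorname{Ent}_\pi\big(G\mapsto q_G(y)\big)\,d\mu(y)\le\tfrac12\,\mathbb E_\pi\mathcal I(G).\qquad∎$$

We will use the standard bound $\mathbb E\|G\|\le\sqrt D+\sqrt K$ for a real $D\times K$ standard Gaussian matrix.

## 5. Random series: the lower bounds in Theorems 1, 2 and 4

### 5.1 The building block

Take distinct Fock basis vectors $e_1,\dots,e_K,e'_1,\dots,e'_D$ with $K\le D$, and let $0<\eta\le\frac12$. Let $G$ range over the real $D\times K$ matrices with $\|G\|\le4\sqrt D$. This convex set has Gaussian measure at least $\frac12$. We write $|G|$ for the Euclidean norm of the entries.

Put $h=\eta/(4\sqrt{KD})$, so that $h|G|\le\eta$. Put $\alpha_G=\sqrt{1-h^2|G|^2}$ and define
$$\Psi_G=\alpha_G\,\Omega+h\sum_{a,b}G_{ab}\,e'_a\otimes|b\rangle,\qquad\Omega=K^{-1/2}\sum_be_b\otimes|b\rangle .$$
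Let $\sigma_G$ be the marginal of $\Psi_G$ on the first factor. If the $e_b$ have at most $t$ photons and the $e'_a$ have at most $T$, then
$$\operatorname{tr}\sigma_G\hat n\le t+\eta^2T.\tag{6}$$

**Lemma 8.**

(a) $\|\sigma_G-\sigma_{G'}\|_1\ge\eta|G-G'|^2/(64KD)$.

(b) Any joint measurement of $N$ copies has Fisher trace at most $N\eta^2/2$.

(c) Any measurement of one copy has Fisher trace at most $\eta^2/K$.

*Proof.* (a) The off-diagonal block of $\sigma_G$ is $hK^{-1/2}\alpha_GG$. The map $G\mapsto\alpha_GG$ has the symmetric Jacobian $\alpha_GI-h^2\alpha_G^{-1}\,G\otimes G$. Its eigenvalues are at least $(1-2\eta^2)/\alpha_G\ge\frac12$. Integrating along a segment gives
$$\tfrac12|G-G'|^2\le\langle\alpha_GG-\alpha_{G'}G',\,G-G'\rangle\le8\sqrt D\,\|\alpha_GG-\alpha_{G'}G'\|_1 .$$
Multiplying by $hK^{-1/2}$ proves (a).

(b) We have $|\nabla\alpha_G|^2=h^4|G|^2/\alpha_G^2\le h^2$. Hence
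$$\sum_{a,b}\|\partial_{ab}\Psi_G\|^2\le h^2(1+KD)\le\eta^2/8.$$
Put $\Theta=\Psi_G^{\otimes N}$. Since $\langle\Psi_G,\partial\Psi_G\rangle=0$, we have $\|\partial\Theta\|^2=N\|\partial\Psi_G\|^2$.

Write the outcome density as $q=\langle\Theta|M_y|\Theta\rangle$, with $M_y\ge0$ and $\int M_y\,d\mu=I$. Cauchy–Schwarz gives $(\partial q)^2\le4q\,\langle\partial\Theta|M_y|\partial\Theta\rangle$. Divide by $q$, integrate and sum over $a,b$.

(c) This is a bound of Gill–Massar type [17]. Now $q=\langle\Psi_G|M_y\otimes I|\Psi_G\rangle$. Let $P'$ project onto the span of the $e'_a$. Then
$$\begin{aligned}|\nabla q|^2&\le8h^2|\langle\Omega|M_y\otimes I|\Psi_G\rangle|^2+8h^2\|(P'M_y\otimes I)\Psi_G\|^2\\&\le8h^2q\,\big(\langle\Omega|M_y\otimes I|\Omega\rangle+\operatorname{tr}P'M_y\big).\end{aligned}$$
So the Fisher trace is at most $8h^2(1+D)\le\eta^2/K$. ∎

Put $C_0=64c_0$.

### 5.2 Arbitrary measurements

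Take $\eta=C_0\varepsilon$. We may assume $\eta^2\le1/32$. Let $T=\nu/(2\eta^2)\ge16\nu$.

Let the $e_b$ be all Fock vectors with at most $\nu/2$ photons. Let the $e'_a$ be all the others with at most $T$ photons. By (6), $\sigma_G\in\mathcal S$.

Here $K=f(\lfloor\nu/2\rfloor)$ and $K+D=f(\lfloor T\rfloor)$. The factor $l=1$ of $f$ shows that $K+D\ge2K$. So $D\ge K$ and $D\ge\frac12f(T/2)$. Lemmas 7 and 8(a,b) give $N\ge4KD/\eta^2$.

We claim that $Kf(T/2)\ge f(\nu)f(T/8)$. Recall that $f(4t)/f(t)$ is nondecreasing.

- If $\nu\ge2$, then $K\ge f(\nu/4)$ and $f(T/2)/f(T/8)\ge f(\nu)/f(\nu/4)$.
- If $\nu<2$, then $f(T/2)/f(T/8)\ge f(8)/f(2)\ge f(2)\ge f(\nu)$, because $1+8/l\ge(1+2/l)^2$.

The claim follows, and so
$$N\ge2\eta^{-2}f(\nu)\,f\big(\nu/(16\eta^2)\big)\ge\Phi(4C_0\varepsilon).$$
This completes the proof of Theorem 1. ∎

### 5.3 Single-copy measurements

If $\sigma_G$ enters a mixture with fixed weight $w$, and the rest of the mixture does not depend on $G$, then the bound in Lemma 8(c) is multiplied by $w$. Indeed, the gradient of the density is multiplied by $w$, while the density is at least $w$ times the old one.

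**The case $m\ge2$.** Take $\eta=\frac12$, $w=2C_0\varepsilon$ and $\rho_G=(1-w)|0\rangle\langle0|+w\sigma_G$. Use Fock vectors with at most $\nu/w$ photons, with
$$K=D=\lfloor f(\lfloor\nu/w\rfloor)/2\rfloor\asymp(E/\varepsilon)^m.$$
Then $\rho_G\in\mathcal S$ and (5) holds. Lemma 7 gives $Nw/(4K)\ge2K^2$, that is, $N\gtrsim E^{3m}\varepsilon^{-3m-1}$.

**The case $m=1$.** Here all scales contribute equally. Let $k=\lceil E\rceil$, and let $L$ be the largest integer with $2^{-L-4}\ge C_0\varepsilon$. For $s=1,\dots,L$ set
$$K_s=2^sk,\qquad D_s=2^{2L+2-s}k,\qquad\eta_s=2^{s-L-1},\qquad\lambda_s=2^{-s-3}/L .$$
Build $\sigma^{(s)}_{G_s}$ from the Fock levels $[K_s,2K_s)$ and $[D_s,2D_s)$. All these intervals are disjoint. Put
$$\rho_G=\Big(1-\sum_s\lambda_s\Big)|0\rangle\langle0|+\sum_s\lambda_s\sigma^{(s)}_{G_s}.$$
By (6), $\sigma^{(s)}_{G_s}$ has energy at most $4K_s\le2^{s+3}E$. So $\rho_G\in\mathcal S$.

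Every block has $K_sD_s=2^{2L+2}k^2$ parameters, so $p=L2^{2L+2}k^2$. The parameter set has Gaussian measure at least $2^{-L}$. The blocks have orthogonal supports and $\lambda_s\eta_s=2^{-L-4}/L$. Lemma 8(a) therefore gives
$$\|\rho_G-\rho_{G'}\|_1\ge2^{-L-4}|G-G'|^2/(64p),$$
which implies (5).

The one-copy Fisher trace is at most $\sum_s\lambda_s\eta_s^2/K_s=2^{-2L-5}/k$. By Lemma 7,
$$N\ge L2^{4L+8}k^3\gtrsim E^3\varepsilon^{-4}\log(1/\varepsilon).$$
This completes the proof of Theorem 2. ∎

For Theorem 4, take $\eta=C_0\varepsilon$ and $K=D=\lfloor(d+1)^m/2\rfloor$ inside the cutoff space. Lemmas 7 and 8(a,c) give $N\ge2K^3/\eta^2$, which recovers the bound of [8]. ∎

## 6. Coherent states: the lower bound in Theorem 3

We store the unknown parameters in coherences between coherent states on opposite sides of the origin. A quadrature measurement sees such a coherence only when the two points have nearly the same projection. That projection is then close to zero, where a thermal component of weight nearly one masks the signal.

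Write $|z\rangle$ for the coherent state with mean position and momentum $z$. Then $|\langle z|z'\rangle|=e^{-|z-z'|^2/4}$, and the mean photon number is $|z|^2/2$. Let $\tau$ be the single-mode thermal state with mean photon number $\kappa=E/2$.

### 6.1 One mode

Let $B=\lceil\sqrt E\rceil$, and let $R$ be a positive multiple of $B$. For integers $0\le s<R/B$, define the strips
$$Z_s=\big\{4\,(j,\ \lfloor sBj/R\rfloor+l):\ j,l\in\mathbb Z,\ R\le j<2R,\ 0\le l<B\big\}.$$
Each has $RB$ points and lies in $[0,8R]^2$. Since $Bj/R\ge B$, the sets $Z_s$ and $-Z_s$ are all disjoint.

For a given measurement, let $q_z$ and $q_\tau$ be the outcome densities on $|z\rangle$ and $\tau$.

**Lemma 9.** There is an absolute constant $C$ such that every homodyne or general-dyne measurement satisfies
$$\sum_s\ \sum_{z\in Z_s,\ z'\in-Z_s}\ \int\frac{q_zq_{z'}}{q_\tau}\le CR^2B^2 .$$

*Proof.* **Step 1: geometry.** With $\beta=sB/R$, write
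$$z=4j(1,\beta)+(0,e),\qquad z'=-4j'(1,\beta)-(0,e'),\qquad|e|,|e'|\le4B .$$
Put $\delta=z-z'$, $c=(z+z')/2$ and $t=(j-j')/(2(j+j'))$. Then $|\delta|\ge8R$ and $|t|\le\frac16$. Moreover
$$c=t\delta+\zeta,\qquad\zeta=\big(0,(\tfrac12-t)e-(\tfrac12+t)e'\big),\qquad|\zeta|\le4B.\tag{7}$$

**Step 2: one pair.** In suitable orthonormal axes, the outcome on $|z\rangle$ has independent normal coordinates. Their means are the coordinates of $z$, and their variances are as follows.

- For homodyne detection there is one coordinate, with variance $v_1=\frac12$.
- For general-dyne detection there are two, with $v_1=(1+\lambda)/2\le1$ and $v_2=(1+1/\lambda)/2\ge1$, for some $\lambda\in(0,1]$.

On $\tau$ the means are zero and the variances are $v_i+\kappa$. Let $u$ be the unit vector of the first axis, and let $c_i,\delta_i,\zeta_i$ denote coordinates in these axes. A Gaussian integration gives
$$\int\frac{q_zq_{z'}}{q_\tau}=\prod_i\frac{v_i+\kappa}{\sqrt{v_i(v_i+2\kappa)}}\exp\Big(\frac{c_i^2}{v_i+2\kappa}-\frac{\delta_i^2}{4v_i}\Big).$$

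By (7),
$$\frac{c_i^2}{v_i+2\kappa}\le\frac{2\zeta_i^2}{E}+\frac{\delta_i^2}{18v_i},\qquad|\zeta|^2\le64E.$$
So the integral is at most $C\prod_i\sqrt{1+E/v_i}\,e^{-\delta_i^2/(6v_i)}$.

In the general-dyne case,
$$\frac{\delta_1^2}{6v_1}+\frac{\delta_2^2}{6v_2}\ge\frac{\delta_1^2}{12}+\frac{|\delta|^2}{12v_2}.$$
Since $|\delta|^2\ge64E$, we have $\sqrt{1+E/v_2}\,e^{-|\delta|^2/(12v_2)}\le1$. In both cases, therefore,
$$\int\frac{q_zq_{z'}}{q_\tau}\le CB\,e^{-(\delta\cdot u)^2/12}.\tag{8}$$

**Step 3: counting.** The horizontal coordinate of $\delta$ determines $j+j'\ge2R$. Its vertical coordinate is within $8B$ of $4(j+j')sB/R$, which leaves at most three values of $s$. Given $s$ and $\delta$, the point $z$ determines $z'$. So each $\delta$ arises from at most $3RB$ triples $(s,z,z')$.

All the vectors $\delta$ lie in $4\mathbb Z^2\cap[0,16R]^2$. One coordinate of $u$ has modulus at least $1/\sqrt2$. Summing first along that coordinate gives $\sum_\delta e^{-(\delta\cdot u)^2/12}\le CR$. With (8), the total is at most $CB\cdot RB\cdot R$. ∎

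### 6.2 The prior

Put $w=2^{m+1}C_0\varepsilon$. Let $R$ be the largest multiple of $B$ not exceeding $\sqrt{E/w}/16$. For small $\varepsilon$ we have $w\le\frac12$, $R\ge B$ and $R^2\asymp E/\varepsilon$.

For a multi-index $s$, let $Z_s=Z_{s_1}\times\dots\times Z_{s_m}$. There are $S=(R/B)^m$ such sets, each with $n=(RB)^m$ points.

For $z\in Z_s$ and $z'\in-Z_s$, fix a phase $\omega_{zz'}$ such that $\omega_{zz'}\langle z'|z\rangle$ is purely imaginary. The parameter $G$ consists of $S$ real $n\times n$ matrices $G_s$, so $p=Sn^2$. Put $W_s(z,z')=\omega_{zz'}G_s(z,z')$, and let $\mathcal K$ be the convex set where $\|W_s\|\le8\sqrt n$ for every $s$.

For Gaussian $G_s$, the contraction principle applied to the real and imaginary parts gives $\mathbb E\|W_s\|\le4\sqrt n$. So $\mathcal K$ has Gaussian measure at least $2^{-S}$.

Define
$$\rho_G=(1-w)\tau^{\otimes m}+\frac w{2Sn}\sum_s\Bigg[\sum_{z\in Z_s\cup-Z_s}|z\rangle\langle z|+\frac1{8\sqrt n}\sum_{z\in Z_s,\,z'\in-Z_s}\big(W_s(z,z')|z\rangle\langle z'|+\text{h.c.}\big)\Bigg].$$
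The coherence terms carry the coefficient $h=w/(16Sn^{3/2})$.

**Admissibility.** The coefficient matrix of each bracket lies between $0$ and $2I$. So the bracket lies between $0$ and twice its first sum. The coherence terms are traceless by the choice of phases. Thus $\rho_G$ is a state. Each $|z\rangle$ has mean photon number at most $64mR^2$, so
$$\operatorname{tr}\rho_G\hat n\le mE/2+128mwR^2\le mE.$$

**Separation.** The Gram matrix of the coherent states on $4\mathbb Z^2$ has absolute off-diagonal row sums $(\sum_{j\in\mathbb Z}e^{-4j^2})^2-1<\frac12$. So it is at least $\frac12I$, and the Gram matrix of our $m$-mode family is at least $2^{-m}I$.

It follows that $\|\sum A_{zz'}|z\rangle\langle z'|\|_1\ge2^{-m}\|A\|_1$ for every coefficient matrix $A$. Using $\|A\|_2^2\le\|A\|\,\|A\|_1$, we get
$$\|\rho_G-\rho_{G'}\|_1\ge2^{1-m}h\sum_s\|W_s-W_s'\|_1\ge\frac{2^{-m}h}{8\sqrt n}|G-G'|^2=c_0\varepsilon\,\frac{|G-G'|^2}p .$$
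This is (5).

**Information.** Consider an allowed measurement of one copy. Its outcome density on $\rho_G$ is at least $\frac12q_{\tau^{\otimes m}}$. By Cauchy–Schwarz, the derivative of this density in $G_s(z,z')$ has square at most $4h^2q_zq_{z'}$. So the Fisher trace is at most
$$8h^2\int\sum_{s,z,z'}\frac{q_zq_{z'}}{q_{\tau^{\otimes m}}}.$$

The states $|z\rangle$, $|z'\rangle$ and $\tau^{\otimes m}$ are product states, and the triples $(s,z,z')$ form a product set. So the integrand is a product of $m$ single-mode integrands, each with a setting determined by the earlier outcomes. Integrate out the modes in reverse order, applying Lemma 9 each time. The one-copy Fisher trace is then at most $8h^2(CR^2B^2)^m$.

Lemma 7 now gives
$$N\gtrsim\frac{Sn^2}{h^2(RB)^{2m}}\asymp\frac{S^3n^5}{w^2(RB)^{2m}}=\frac{R^{6m}}{w^2}\asymp E^{3m}\varepsilon^{-3m-2}.$$
This completes the proof of Theorem 3. ∎

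## 7. What remains open

The factor $\log^2(1/\varepsilon)$ in Theorem 3 is not resolved. The lower bound in that theorem does not cover Gaussian measurements that couple different modes or different copies. The homodyne upper bounds assume ideal detectors.
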